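\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\kk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title[Annealed local limit theorem and van Hove asymptotics]{The exact integrability condition for the annealed local limit theorem and van Hove asymptotics in the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

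\begin{document}

\begin{abstract}
We consider the random walk on $\Z^d$, $d\geq2$, with stationary ergodic conductances $\omega$ and speed measure $\theta$. We determine all pairs of marginal laws for which the annealed local limit theorem holds in every such environment. The same pairs are exactly those for which the integrated density of states always has van Hove asymptotics at zero. For the variable speed walk the condition is $\E[\omega]+\E[\omega^{-d/2}]<\infty$. We also show that the uniform quenched local limit theorems of Andres--Taylor and Bella--Sch\"affner hold in the mean, with respect to the reversible measure, without additional moments.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the averaged heat kernel of the operator
\begin{equation}\label{def:L}
 \mathcal Lu(x)=\frac1{\theta(x)}\sum_{y\sim x}\omega(x,y)(u(y)-u(x)),\qquad x\in\Z^d,
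\end{equation}
whose coefficients are stationary and ergodic but may be arbitrarily large or small. The operator $\mathcal L$ generates the random conductance model with speed measure $\theta$. It also governs the vibrations of a scalar harmonic crystal with masses $\theta$ and spring constants $\omega$.

First moments of $\theta$, $\omega$ and $\omega^{-1}$ suffice for the annealed central limit theorem \cite{KV86,DFGW89}. The \emph{local} limit theorem is more delicate. An event of probability $t^{-d/2}$ on which the walk is trapped up to time $t$ already changes the averaged return probability at leading order. For this reason, not even a quenched local limit theorem implies the annealed one. Andres and Taylor \cite{AT21} proved an annealed local limit theorem under high moment conditions, which they did not expect to be optimal. Here we find the optimal condition. There are three parts.
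\begin{enumerate}[(A)]
\item (sufficiency) We prove the annealed local limit theorem, and the van Hove (or Debye) asymptotics of the integrated density of states, under an explicit condition on the marginal laws.
\item (necessity) For \emph{every} pair of marginal laws violating the condition, we find an ergodic environment in which both conclusions fail.
\item (uniform version) We close the gap between the moment conditions for the quenched and the annealed uniform local limit theorem for the variable speed walk. For general speed measures we do so under the reversible measure.
\end{enumerate}

\subsection{Setting and main results}

Let $d\geq2$. An environment consists of numbers $\theta(x)\in(0,\infty)$ for $x\in\Z^d$ and $\omega(e)=\omega(x,y)\in(0,\infty)$ for the nonoriented nearest-neighbor bonds $e=\{x,y\}$. We attach the bond $\{x,x+e_i\}$ to the site $x$, so that the space of environments is $\Omega=((0,\infty)^{1+d})^{\Z^d}$. It carries the product topology and the shifts $\tau_x$, $x\in\Z^d$. Throughout, $\PP$ is a shift-invariant probability measure on $\Omega$.

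Given the environment, let $\mathbf P_x$ be the law of the minimal Markov chain $X$ with generator \eqref{def:L} started at $x$. Its heat kernel is
\[
 p_t(x,y):=\mathbf P_x[X_t=y]/\theta(y).
\]
This is the symmetric kernel of $e^{-tH}$, where $H$ is the Friedrichs extension of $-\mathcal L$ in $\ell^2(\theta)$. With the unit vector $\varphi_0:=\theta(0)^{-1/2}\one_{\{0\}}$, the integrated density of states and its Laplace transform are
\begin{equation}\label{def:N}
 N(\lambda):=\E\langle\varphi_0,\one_{[0,\lambda]}(H)\varphi_0\rangle_\theta,\qquad
 h(t):=\int_{[0,\infty)}e^{-t\lambda}\,dN(\lambda)=\E[\theta(0)p_t(0,0)].
\end{equation}

For a positive random variable $Y$ and $u\in(0,1]$ we write, with $\sup\emptyset:=0$,
\[
 Y^*(u):=\sup\{s>0\,|\,\PP[Y\geq s]\geq u\},\qquad Y^{**}(u):=\frac1u\int_0^uY^*(v)\,dv.
\]
Set $\rho(x):=\max_{y\sim x}\omega(x,y)^{-1}$. The symbols $\theta^*$, $\theta^{**}$, $\rho^*$ refer to $\theta(0)$ and $\rho(0)$.

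\begin{assumption}\label{ass:I}
It holds $\displaystyle I:=\int_0^1\big(\theta^{**}(u)\rho^*(u)\big)^{d/2}\,du<\infty$.
\end{assumption}

\begin{assumption}\label{ass:erg}
$\PP$ is ergodic, and $\E[\omega(e)]<\infty$ for every bond $e$.
\end{assumption}

Assumption~\ref{ass:I} implies $\bar\theta:=\E[\theta(0)]<\infty$ and $\E[\rho(0)^{d/2}]<\infty$. Under both assumptions the homogenized matrix $\mathbf a$, given by
\begin{equation}\label{def:a}
 \xi\cdot\mathbf a\xi:=\inf_{\phi\in L^\infty(\Omega)}\sum_{i=1}^d\E\big[\omega(0,e_i)(\xi_i+\phi\circ\tau_{e_i}-\phi)^2\big],
\end{equation}
is therefore finite and positive definite. We denote by $\kk_t$ the centered Gaussian density on $\R^d$ with covariance $2t\mathbf a/\bar\theta$.

\begin{theorem}[Annealed local limit theorem]\label{T:main}
Suppose that Assumptions~\ref{ass:I} and \ref{ass:erg} hold. Then
\begin{equation}\label{eq:LLT}
 \lim_{t\to\infty}\sup_{x\in\Z^d}\,t^{d/2}\,\E\Big|\mathbf P_0[X_t=x]-\frac{\theta(x)}{\bar\theta}\,\kk_t(x)\Big|=0.
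\end{equation}
In particular $\sup_xt^{d/2}|\E\mathbf P_0[X_t=x]-\kk_t(x)|\to0$. Moreover,
\begin{equation}\label{eq:vanHove}
 \lim_{\lambda\downarrow0}\frac{N(\lambda)}{\lambda^{d/2}}=\frac{\bar\theta^{\,d/2}}{(4\pi)^{d/2}\,\Gamma(1+\frac d2)\sqrt{\det\mathbf a}}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:cases}
Since $\rho^*$ is non-increasing, $\theta^{**}(u)\rho^*(u)\leq\frac1u\int_0^u\theta^*\rho^*$. By Hardy's inequality, for $d\geq3$ Assumption~\ref{ass:I} is thus equivalent to $\int_0^1(\theta^*\rho^*)^{d/2}<\infty$. This equivalence fails for $d=2$: if $\omega\equiv1$, the assumption reads $\theta(0)\in L\log L$.

In every dimension, Assumption~\ref{ass:I} holds if
\[
 \theta(0)\in L^r(\PP),\quad\rho(0)\in L^q(\PP)\qquad\mbox{with $r\in(1,\infty]$ and }\ \frac1r+\frac1q\leq\frac2d.
\]
This covers the constant speed walk, $\theta(x)=\sum_{y\sim x}\omega(x,y)$, up to and including the critical line. For the variable speed walk, $\theta\equiv1$, the assumption is equivalent to $\E[\omega(e)^{-d/2}]<\infty$ for all $e$.
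\end{remark}

No weaker condition on the marginals is enough. Given probability measures $\mu_\theta,\mu_\omega$ on $(0,\infty)$, let $\mathcal S$ be the set of shift-invariant laws on $\Omega$ under which every $\theta(x)$ has law $\mu_\theta$ and every $\omega(e)$ has law $\mu_\omega$. We write $\sigma^*:=(\omega(e)^{-1})^*$. The functions $\theta^{**}$ and $\sigma^*$ depend only on $\mu_\theta$ and $\mu_\omega$.

\begin{theorem}[Characterization]\label{T:iff}
For any $\mu_\theta$ and $\mu_\omega$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\int s\,\mu_\omega(ds)<\infty$ and $\int_0^1(\theta^{**}\sigma^*)^{d/2}\,du<\infty$.
\item For every ergodic $\PP\in\mathcal S$ there is a non-degenerate centered Gaussian density $\kk$ such that
\[
 \lim_{t\to\infty}\sup_{x\in\Z^d}\big|t^{d/2}\,\E\mathbf P_0[X_t=x]-\kk(x/\sqrt t)\big|=0.
\]
\item For every ergodic $\PP\in\mathcal S$, the ratio $N(\lambda)/\lambda^{d/2}$ has a limit in $(0,\infty)$ as $\lambda\downarrow0$.
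\end{enumerate}
\end{theorem}

Theorem~\ref{T:iff} is a statement about all ergodic environments with given marginals. For a particular joint law, such as a product measure, less may suffice.

\subsection{Uniform local limit theorem}

The annealed theorem of \cite{AT21} has the supremum over $x$ inside the expectation. This form cannot hold in the generality of Theorem~\ref{T:main}. Indeed, for $d\geq4$ there are layered environments with $\theta\equiv1$, $\omega\geq1$ and $\E[\omega(e)]<\infty$ in which the uniform local limit theorem fails almost surely \cite[Proposition~1.5]{DF20}. The next result shows that, off the critical line of Remark~\ref{rem:cases}, the quenched statement is all that is needed.

\begin{theorem}[From quenched to annealed]\label{T:unif}
Suppose that Assumption~\ref{ass:erg} holds, and that $\theta(0)\in L^r(\PP)$ and $\rho(0)\in L^q(\PP)$ with $r,q\in(1,\infty]$ and $\frac1r+\frac1q<\frac2d$. For compact sets $T\subset(0,\infty)$ and $K\subset\R^d$ let
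\[
 \Delta_n:=\sup_{t\in T}\sup_{x\in K}\big|n^dp_{n^2t}(0,\lfloor nx\rfloor)-\bar\theta^{-1}\kk_t(x)\big|.
\]
If $\Delta_n\to0$ in probability, then $\E[\theta(0)\Delta_n]\to0$.
\end{theorem}

\begin{corollary}\label{C:VSRW}
Let $\theta\equiv1$ and let $\PP$ be ergodic. Suppose that $\omega(e)\in L^p(\PP)$ and $\omega(e)^{-1}\in L^q(\PP)$ for all $e$, where $p\in(1,\infty]$, $q\in(\frac d2,\infty]$ and $\frac1p+\frac1q<\frac2{d-1}$. Then $\E[\Delta_n]\to0$.
\end{corollary}

\begin{proof}
Under these hypotheses Bella and Sch\"affner \cite[Theorem~4]{BS22} proved that $\Delta_n\to0$ almost surely. Apply Theorem~\ref{T:unif} with $r=\infty$.
\end{proof}

Likewise, the hypotheses of the quenched theorem for general speed measures \cite[Theorem~1.5]{AT21} imply those of Theorem~\ref{T:unif}. Hence they already give $\E[\theta(0)\Delta_n]\to0$.

Besides \cite[Theorem~1.7]{AT21}, the closest earlier result is due to Deuschel, Kumagai and Slowik \cite{DKS23}. They prove an annealed local limit theorem for $\theta\equiv1$ and integrable conductances that are bounded away from zero. They also treat time-dependent conductances and derivatives of the kernel, which we do not. Annealed upper bounds were derived from anchored Nash inequalities by Mourrat and Otto \cite{MO16}, and recently by Andres, Chen, Slowik and Yin \cite{ACSY26}. The latter bounds allow general speed measures and long-range jumps, but they need higher moments and lose a logarithm for $d=2$.

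On the spectral side, the asymptotics of $N$ at zero for uniformly elliptic operators go back to Kozlov, see \cite{Naj04}. M\"uller and Stollmann \cite{MS07} identified the van Hove exponent for supercritical percolation. Homogenization of individual Dirichlet eigenvalues under moment conditions is studied in \cite{FHS19}. For $\omega\equiv1$, the classes $L^{d/2}$ and $L\log L$ in Remark~\ref{rem:cases} are familiar from the Cwikel--Lieb--Rozenblum inequality, see \cite{LY83}, and from Solomyak's planar substitute \cite{Sol94}.

Our main tool is a Faber--Krahn inequality, valid for all finite sets, in which the volume is replaced by a stationary measure $\nu$ of finite intensity. The $\nu$-measure of a level set of $p_t(0,\cdot)$ is controlled by an average of $\nu/\theta$ along the walk. Nash's argument then gives a bound that is \emph{linear} in this average, and hence uniformly integrable. No spatial maximal function enters, which is why no integrability is lost.

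\subsection{Notation}

\begin{itemize}
\item (Sets and norms) We set $B(x,n):=x+([-n,n]\cap\Z)^d$ and $B(n):=B(0,n)$. For a weight $\eta\geq0$ we write $\eta(A):=\sum_{x\in A}\eta(x)$, $\langle f,g\rangle_\eta:=\sum_x\eta fg$ and $\|f\|_\eta^2:=\langle f,f\rangle_\eta$. The difference of $f$ along $e$ is $\nabla f(e)$. Moreover, $\cE(f,g):=\sum_e\omega\nabla f\nabla g$ and $\cE(f):=\cE(f,f)$. Unless stated otherwise, the constants in $\lesssim$ depend only on $d$.

\item (Killed kernels) For finite $B\subset\Z^d$, let $H_B$ be $-\mathcal L$ with Dirichlet condition outside $B$, and let $p^B$ be its heat kernel. We have $p^B\uparrow p$ as $B\uparrow\Z^d$. Both kernels satisfy $\sum_y\theta(y)p_t(x,y)\leq1$ and $p_{s+t}(x,y)=\langle p_s(x,\cdot),p_t(y,\cdot)\rangle_\theta$. For both, $p_t(x,x)$ is non-increasing in $t$ and
\begin{equation}\label{est:energy}
 \cE(p_s(0,\cdot))\leq t^{-1}p_t(0,0)\qquad\mbox{for $s\geq t>0$}.
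\end{equation}
For $p^B$ this follows from the spectral theorem, and for $p$ from Fatou's lemma. Since $p^{B(x,l)}\leq p^{B(n)}\leq p$ for $x\in B(n-l)$, we also have
\begin{equation}\label{eq:trace}
 h(t)=\lim_{n\to\infty}|B(n)|^{-1}\,\E\operatorname{tr}e^{-tH_{B(n)}}.
\end{equation}

\item (Ranks) For a positive random variable $Y$ put $R_Y(s):=\PP[Y\geq s]$. Then $s\leq Y^*(R_Y(s))$ whenever $R_Y(s)>0$. Furthermore $\PP[R_Y(Y)\leq u]\leq u$. Thus $R_Y(Y)>0$ almost surely, and
\begin{equation}\label{est:rank}
 \E[\Phi(R_Y(Y))]\leq\int_0^1\Phi(u)\,du\qquad\mbox{for non-increasing $\Phi\geq0$}.
\end{equation}

\item (Mass transport) If $f(x,y)\geq0$ depends on the environment in a shift-covariant way, then $\sum_y\E f(0,y)=\sum_y\E f(y,0)$. In particular, for every shift-covariant field $\eta\geq0$,
\begin{equation}\label{est:transport}
 \E\Big[\theta(0)\sum_yp_s(0,y)\eta(y)\Big]\leq\E[\eta(0)].
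\end{equation}
\end{itemize}

\section{Heat kernel bounds}

Neither ergodicity nor any upper moment of $\omega$ is needed for the estimates in this section.

\subsection{A Faber--Krahn inequality}

Recall the Sobolev inequality for finitely supported $f:\Z^d\to\R$,
\begin{equation}\label{est:sobolev}
 \|f\|_{\ell^{ds/(d-s)}}\leq c(d,s)\|\nabla f\|_{\ell^s},\qquad1\leq s<d.
\end{equation}

\begin{proposition}\label{P:FK}
Suppose that Assumption~\ref{ass:I} holds. There are Borel functions $F,G:(0,\infty)\to[0,\infty]$ with $F(s)\geq s$ and $\E[F(\theta(0))+G(\rho(0))]<\infty$ such that the following is true. For every environment in $\Omega$, set
\[
 \nu(x):=F(\theta(x))+G(\rho(x)).
\]
If $f$ vanishes outside a finite set $A$, then
\begin{equation}\label{est:FK}
 \|f\|_\theta^2\lesssim\nu(A)^{2/d}\,\cE(f).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:FK}]
We set $F=\infty$ where $R_\theta=0$ and $G=\infty$ where $R_\rho=0$. The remaining values are chosen in Steps~2 and 3. The requirement $F(s)\geq s$ is met by adding $s$ at the end.

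We may assume that $f\geq0$, that $A=\{f>0\}$ has $n\geq1$ elements, and that $R_\theta(\theta(x))$ and $R_\rho(\rho(x))$ are positive on $A$. Let $\theta_1\geq\dots\geq\theta_n$ and $\rho_1\geq\dots\geq\rho_n$ be the values of $\theta$ and of $\rho$ on $A$, sorted separately. The averages $\hat\theta_k:=\frac1k\sum_{l\leq k}\theta_l$ and $\hat\rho_k:=\frac1k\sum_{l\leq k}\rho_l$ are non-increasing in $k$.

\step1 Decomposition into layers.

We use a variant of Maz'ya's truncation method, see \cite{BCLS95}. Let $J:=\lfloor\log_2n\rfloor$. For $0\leq j\leq J$ let $t_j$ be the $2^j$-th largest value of $f$, counted with multiplicity, and let $t_{J+1}:=0$. Set
\[
 f_j:=(f\wedge t_j-t_{j+1})_+,\qquad\delta_j:=t_j-t_{j+1},\qquad A_j:=\{f>t_{j+1}\}.
\]
Then $f=\sum_jf_j$ and $|\nabla f|=\sum_j|\nabla f_j|$. The sets $A_j$ increase with $j$, and $|A_j|<2^{j+1}$. Consequently
\begin{equation}\label{est:fifj}
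 \langle f_i,f_j\rangle_\theta\leq\delta_i\delta_j\theta(A_i)\leq2^{i+1}\hat\theta_{2^i}\delta_i\delta_j.
\end{equation}
Let $w_j:=|\nabla f_j|/|\nabla f|$, with $0/0:=0$, and put
\[
 \alpha_j:=\sum_e\frac{w_j(e)}{\omega(e)},\qquad\cE_j:=\sum_ew_j(e)\omega(e)|\nabla f(e)|^2.
\]
Note that $\sum_j\cE_j=\cE(f)$. The function $f_j$ equals $\delta_j$ at $2^j$ or more sites. Hence \eqref{est:sobolev} with $s=1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{est:delta}
 2^{2j(1-1/d)}\delta_j^2\lesssim\Big(\sum_ew_j|\nabla f|\Big)^2\leq\alpha_j\cE_j.
\end{equation}
If $w_i(e)>0$ for some $i\leq j$, then $e$ has an endpoint in $A_j$. Since $\sum_iw_i\leq1$, we obtain
\begin{equation}\label{est:alpha}
 \sum_{i\leq j}\alpha_i\leq2d\,\rho(A_j)\lesssim\sum_{k\leq2^j}\rho_k.
\end{equation}

\step2 The case $d\geq3$.

By \eqref{est:delta} and \eqref{est:alpha}, $\delta_j^2\lesssim2^{-j(1-2/d)}\hat\rho_{2^j}\cE_j$. For $i\leq j$ we insert this into \eqref{est:fifj} and use $\hat\rho_{2^j}\leq\hat\rho_{2^i}$:
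\[
 \langle f_i,f_j\rangle_\theta\lesssim2^{2i/d}\hat\theta_{2^i}\hat\rho_{2^i}\,2^{-(j-i)(\frac12-\frac1d)}(\cE_i\cE_j)^{1/2}.
\]
Since $\frac12-\frac1d>0$, summation yields
\begin{equation}\label{est:FK3}
 \|f\|_\theta^2\lesssim\cE(f)\max_{k\leq n}k^{2/d}\hat\theta_k\hat\rho_k.
\end{equation}
Let $\Phi:=(\theta^*\rho^*)^{d/2}$, $F:=\Phi\circ R_\theta$ and $G:=\Phi\circ R_\rho$. By \eqref{est:rank}, both $\E F(\theta(0))$ and $\E G(\rho(0))$ are at most $I$. If $u:=R_\theta(s)\wedge R_\rho(s')>0$, then $s\leq\theta^*(u)$ and $s'\leq\rho^*(u)$, so that $(ss')^{d/2}\leq\Phi(u)\leq F(s)+G(s')$. Jensen's inequality now gives
\[
 (\hat\theta_k\hat\rho_k)^{d/2}\leq\frac1{k^2}\sum_{l,l'\leq k}(\theta_l\rho_{l'})^{d/2}\leq\frac{\nu(A)}k.
\]
Together with \eqref{est:FK3} this proves \eqref{est:FK}.

\step3 The case $d=2$.

Here \eqref{est:fifj} and \eqref{est:delta} give $\|f_j\|_\theta^2\lesssim\hat\theta_{2^j}\alpha_j\cE_j$. By the triangle and Cauchy--Schwarz inequalities, $\|f\|_\theta^2\lesssim\cE(f)\sum_j\hat\theta_{2^j}\alpha_j$. As $\hat\theta$ is non-increasing, summation by parts and \eqref{est:alpha} show that
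\begin{equation}\label{est:FK2}
 \sum_j\hat\theta_{2^j}\alpha_j\lesssim\sum_j\hat\theta_{2^j}\sum_{2^{j-1}<k\leq2^j}\rho_k\leq\sum_{k\leq n}\hat\theta_k\rho_k=\int_0^\infty\sum_{k\leq n_s}\hat\theta_k\,ds,
\end{equation}
where $n_s:=|\{x\in A\,|\,\rho(x)\geq s\}|$. It remains to bound the right-hand side by an additive function of $A$.

Write $U(x):=R_\theta(\theta(x))$ and $v_s:=R_\rho(s)$. If $U(x)\geq u$, then $\theta(x)\leq\theta^*(u)$. Hence, for every $u\in(0,1]$,
\[
 \hat\theta_k\leq\theta^*(u)+\frac1k\sum_{x\in A}\theta(x)\one_{\{U(x)<u\}}.
\]
If $n_s>0$, then $v_s>0$. In that case we take $u=v_sk/n_s$ and sum over $k$, which gives
\[
 \sum_{k\leq n_s}\hat\theta_k\leq n_s\theta^{**}(v_s)+\sum_{x\in A}\theta(x)\Big(1+\log\frac{v_s}{U(x)}\Big)\one_{\{U(x)<v_s\}}.
\]
The set $\{s>0\,|\,v_s>u\}$ has measure at most $\rho^*(u)$. Therefore
\[
 \int_0^\infty\Big(1+\log\frac{v_s}u\Big)\one_{\{u<v_s\}}\,ds\leq\Psi(u):=\rho^*(u)+\int_u^1\rho^*(v)\frac{dv}v.
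\]
Thus the right-hand side of \eqref{est:FK2} is at most $\nu(A)$ for the choice
\[
 F(s):=s\,\Psi(R_\theta(s)),\qquad G(s'):=\int_0^{s'}\theta^{**}(v_s)\,ds.
\]
Finally, \eqref{est:rank} and Fubini's theorem give
\[
 \E F(\theta(0))\leq\int_0^1\theta^*\Psi\,du\leq2I,\qquad
 \E G(\rho(0))=\int_0^\infty\!\!\int_0^{v_s}\theta^*(u)\,du\,ds=\int_0^1\theta^*\rho^*\,du\leq I.\qedhere
\]
\end{proof}

\subsection{Uniform integrability}

With $\nu$ from Proposition~\ref{P:FK}, define
\begin{equation}\label{def:Z}
 Z_t:=1+\frac1t\int_0^t\sum_yp_s(0,y)\nu(y)\,ds.
\end{equation}
Since $\nu\geq\theta$, estimate \eqref{est:transport} gives $\E[\theta(0)Z_t]\leq2\E[\nu(0)]$.

\begin{lemma}\label{L:diag}
Suppose that Assumption~\ref{ass:I} holds. Then, almost surely, $p_t(0,0)\lesssim t^{-d/2}Z_t$ for all $t>0$. The family $(\theta(0)Z_t)_{t>0}$ is uniformly integrable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:diag}]
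We follow Nash's method in the Faber--Krahn form of Grigor'yan \cite{Gri94}. Fix a finite set $B\ni0$ and write
\begin{equation}\label{def:um}
 u_s:=p^B_s(0,\cdot),\qquad m(s):=\sum_xu_s(x)\nu(x),\qquad y(s):=\|u_s\|_\theta^2=p^B_{2s}(0,0).
\end{equation}
For $\lambda>0$ we have $u_s^2\leq(u_s-\lambda)_+^2+2\lambda u_s$ and $\nu(\{u_s>\lambda\})\leq m(s)/\lambda$. The choice $\lambda=y(s)/4$ and \eqref{est:FK} yield
\[
 y(s)\lesssim\big(m(s)/y(s)\big)^{2/d}\cE(u_s).
\]
Since $y'(s)=-2\cE(u_s)$, this means $(y^{-2/d})'\gtrsim m^{-2/d}$. By Jensen's inequality,
\[
 y(t/2)^{-2/d}\gtrsim\int_0^{t/2}m(s)^{-2/d}\,ds\geq\frac t2(2Z_t)^{-2/d}.
\]
Letting $B\uparrow\Z^d$ proves the first claim.

For $M>0$ we have $\nu\leq M\theta+\nu\one_{\{\nu>M\theta\}}$. By \eqref{est:transport}, $\theta(0)Z_t$ is thus bounded by $(1+M)\theta(0)$ plus a non-negative variable with mean at most $\E[\nu(0)\one_{\{\nu(0)>M\theta(0)\}}]$. This bound does not depend on $t$ and tends to zero as $M\to\infty$.
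\end{proof}

The bound $p_t(0,x)^2\leq p_t(0,0)p_t(x,x)$ leads to the product $\theta(0)p_t(x,x)$, in which the weight sits at the wrong site. Lemma~\ref{L:diag} does not control this product. Here it matters that \eqref{est:FK} holds for every relative position of the fields $\theta$ and $\omega$.

\begin{proposition}\label{P:UI}
Suppose that Assumption~\ref{ass:I} holds. Then
\begin{equation}\label{est:shifted}
 \sup_{x\in\Z^d}\E[\theta(0)p_t(x,x)]\lesssim t^{-d/2}\,\E[\nu(0)]\qquad\mbox{for all $t>0$},
\end{equation}
and the family $\{t^{d/2}\theta(0)p_t(0,x)\,|\,t>0,\ x\in\Z^d\}$ is uniformly integrable.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:UI}]
Fix $x$ and $t$. Set $\theta':=\theta(\cdot-x)$ and $\nu':=F(\theta')+G(\rho)$. Then \eqref{est:FK} holds with $(\theta',\nu')$ in place of $(\theta,\nu)$, and $\E[\nu'(0)]=\E[\nu(0)]$. With $u_s$ as in \eqref{def:um}, let
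\[
 f:=\frac1t\int_t^{2t}u_s\,ds,\qquad g:=\frac1t\int_0^\infty e^{-s/t}u_s\,ds,\qquad m':=\sum_yg(y)\nu'(y).
\]

\step1 We claim that
\begin{equation}\label{est:ftheta}
 \|f\|_{\theta'}^2\lesssim p_t(0,0)+t^{-d/2}m'.
\end{equation}
Put $\lambda_k:=2^{-k}t^{-d/2}m'$ for $k\geq0$. Since $f\leq e^2g$, we have
\[
 f\leq(f-e^2\lambda_0)_++e^2(g\wedge\lambda_0).
\]
The first summand is supported in $\{g>\lambda_0\}$, a set of $\nu'$-measure at most $t^{d/2}$. By \eqref{est:FK}, convexity of $\cE$ and \eqref{est:energy},
\[
 \|(f-e^2\lambda_0)_+\|_{\theta'}^2\lesssim t\,\cE(f)\leq p_t(0,0).
\]
For the second summand, note that $(1+tH_B)g=\one_{\{0\}}/\theta(0)$. Testing this equation with $g\wedge\lambda$ gives
\[
 \cE(g\wedge\lambda)\leq\cE(g,g\wedge\lambda)\leq\lambda/t.
\]
We apply \eqref{est:FK} to $(g\wedge\lambda_{k+1}-\lambda_{k+2})_+$, which equals $\lambda_{k+2}$ on $\{g>\lambda_{k+1}\}$. Together with H\"older's inequality this yields
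\begin{align*}
 \|g\wedge\lambda_0\|_{\theta'}^2&\leq\sum_{k\geq0}\lambda_k^2\,\theta'(\{g>\lambda_{k+1}\})\lesssim\frac1t\sum_{k\geq0}\lambda_k\,\nu'(\{g>\lambda_{k+2}\})^{2/d}\\
 &\leq\frac1t\Big(\sum_{k\geq0}\lambda_k\,\nu'(\{g>\lambda_{k+2}\})\Big)^{2/d}\Big(\sum_{k\geq0}\lambda_k\Big)^{1-2/d}\lesssim\frac1t(m')^{2/d}\lambda_0^{1-2/d}=t^{-d/2}m'.
\end{align*}
This proves \eqref{est:ftheta}.

\step2 Conclusion.

By monotone convergence, \eqref{est:ftheta} remains true for $u_s=p_s(0,\cdot)$. In that case $\|f\|_\theta^2$ is the average of $p_{s+s'}(0,0)$ over $s,s'\in[t,2t]$, so it is at least $p_{4t}(0,0)$. Stationarity, symmetry of the kernel and mass transport give
\[
 \E[\theta(0)p_{4t}(x,x)]=\E[\theta'(0)p_{4t}(0,0)]\leq\E[\theta'(0)\|f\|_\theta^2]=\E[\theta(0)\|f\|_{\theta'}^2].
\]
Now \eqref{est:shifted} follows from \eqref{est:ftheta}, Lemma~\ref{L:diag} and \eqref{est:transport}. Finally, for every event $D$,
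\[
 \E[\theta(0)p_t(0,x)\one_D]^2\leq\E[\theta(0)p_t(0,0)\one_D]\ \E[\theta(0)p_t(x,x)].
\]
So the uniform integrability is a consequence of Lemma~\ref{L:diag} and \eqref{est:shifted}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:unif}}

Off the critical line, the on-diagonal bound of Lemma~\ref{L:diag} can be upgraded to a supremum bound by a De Giorgi iteration.

\begin{proof}[Proof of Theorem~\ref{T:unif}]
We may assume $r,q<\infty$. Constants in this proof depend on $d$, $r$ and $q$. Assumption~\ref{ass:I} holds by Remark~\ref{rem:cases}. We replace $\nu$ by the integrable field $\nu+\theta^r+\rho^q$, which does not affect the validity of Lemma~\ref{L:diag}.

\step1 An improved Faber--Krahn inequality.

Set
\[
 \kappa:=\frac{\frac2d-\frac1r-\frac1q}{1-\frac1r}\in(0,1),\qquad\beta:=\frac2d-\kappa=\frac{1-\kappa}r+\frac1q>0,\qquad\frac2Q:=1+\frac1q-\frac2d.
\]
Then $\kappa+\frac{1-\kappa}r+\frac2Q=1$, and $Q$ is the Sobolev exponent of $\frac{2q}{q+1}$. Let $f$ vanish outside a finite set $A$. By \eqref{est:sobolev} and H\"older's inequality, $\|f\|_{\ell^Q}^2\lesssim(\sum_A\rho^q)^{1/q}\cE(f)$. A second application of H\"older's inequality gives
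\begin{equation}\label{est:FKimproved}
 \|f\|_\theta^2\leq\theta(A)^\kappa\Big(\sum_A\theta^r\Big)^{\frac{1-\kappa}r}\|f\|_{\ell^Q}^2\lesssim\theta(A)^\kappa\nu(A)^\beta\cE(f).
\end{equation}

\step2 We claim that $\sup_xp_t(0,x)\lesssim t^{-d/2}Z_t$.

Let $u_s$ and $m(s)$ be as in \eqref{def:um}. Let $\Lambda:=Mt^{-d/2}Z_t$, where $M\geq1$ is chosen below, and set
\[
 \lambda_k:=(2-2^{-k})\Lambda,\qquad y_k(s):=\|(u_s-\lambda_k)_+\|_\theta^2.
\]
We have $y_k'\leq-2\cE((u_s-\lambda_k)_+)$, and $y_k(s)$ is non-increasing in both $k$ and $s$. The set $\{u_s>\lambda_{k+1}\}$ has $\theta$-measure at most $4^{k+1}\Lambda^{-2}y_k(s)$ and $\nu$-measure at most $m(s)/\Lambda$. By \eqref{est:FKimproved} there is $c>0$ such that, wherever $y_k>0$,
\begin{equation}\label{est:DG}
 y_{k+1}'\leq-c\,(4^k\Lambda^{-2}y_k)^{-\kappa}(\Lambda/m)^\beta y_{k+1}.
\end{equation}
Lemma~\ref{L:diag} gives $y_0(t/2)\leq Y:=C(d)t^{-d/2}Z_t$. Starting from $s_0:=t/2$, we define times $s_k$ by
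\[
 \int_{s_k}^{s_{k+1}}(\Lambda/m(s))^\beta\,ds=\frac{\log16}c\,(4^{-k}\Lambda^{-2}Y)^\kappa.
\]
Since $Z_t\geq1$, the sum over $k$ of the right-hand sides is $\lesssim M^{-2\kappa}t^{\kappa d/2}$. On the other hand, by Jensen's inequality,
\[
 \int_{t/2}^t(\Lambda/m(s))^\beta\,ds\geq\frac t2\Big(\frac\Lambda{2Z_t}\Big)^\beta\gtrsim M^\beta t^{\kappa d/2}.
\]
For $M=M(d,r,q)$ large enough, all $s_k$ are therefore well defined and at most $t$. By \eqref{est:DG} and induction, $y_k(s_k)\leq16^{-k}Y$. Hence $u_t\leq2\Lambda$, and the claim follows as $B\uparrow\Z^d$.

\step3 Conclusion.

The function $t\mapsto\sup_xp_t(0,x)$ is non-increasing. With $t_0:=\min T$, Step~2 gives $\Delta_n\leq CZ_{n^2t_0}$ for a deterministic constant $C$ independent of $n$. By Lemma~\ref{L:diag} the sequence $\theta(0)\Delta_n$ is uniformly integrable, and the assertion follows.
\end{proof}

\section{Local limit theorem}

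In this section Assumptions~\ref{ass:I} and \ref{ass:erg} are in force, and constants may depend on $\PP$.

\subsection{Central limit theorem and continuity of the heat kernel}

We use the following result of Kipnis and Varadhan \cite{KV86} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW89}; see also \cite{Bis11}. Let $\PP$ be ergodic with $\E[\omega(e)+\omega(e)^{-1}]<\infty$ for all $e$, and let $Y$ be the variable speed walk started at $0$. Then $Y$ does not explode, and the environment seen from $Y$ is stationary and ergodic under $\PP$. Moreover, as $t\to\infty$ the quenched law of $(t^{-1/2}Y_{ts})_{s\geq0}$ converges weakly, in $\PP$-probability, to Brownian motion with covariance $2\mathbf a$.

The walk $X$ is the time change of $Y$ by the inverse of $t\mapsto\int_0^t\theta(Y_s)\,ds$. By the ergodic theorem this integral is almost surely asymptotic to $\bar\theta t$. Consequently,
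\begin{equation}\label{eq:CLT}
 \mathbf P_0[X_t/\sqrt t\in\cdot\,]\to\kk_1(z)\,dz\qquad\mbox{weakly, in $\PP$-probability}.
\end{equation}

The next lemma supplies the regularity needed to localize \eqref{eq:CLT}. The use of stationarity to obtain averaged gradient bounds from the energy estimate follows Delmotte and Deuschel \cite{DD05}.

\begin{lemma}\label{L:grad}
For all $x,y\in\Z^d$ and $t>0$,
\[
 \E\|p_t(x,\cdot)-p_t(y,\cdot)\|_\theta\lesssim|x-y|\,t^{-\frac12-\frac d4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:grad}]
By mass transport, \eqref{est:energy} and \eqref{est:shifted},
\[
 \sum_{i=1}^d\E\big[\omega(0,e_i)\|p_t(e_i,\cdot)-p_t(0,\cdot)\|_\theta^2\big]=\E[\theta(0)\cE(p_t(0,\cdot))]\lesssim t^{-1-d/2}.
\]
Since $\E[\omega(0,e_i)^{-1}]<\infty$, the Cauchy--Schwarz inequality and stationarity give the claim for neighbors $x\sim y$. The general case follows by summing along a shortest path.
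\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\step1 Reduction to convergence in probability.

By stationarity and the symmetry of $p_t$ and $\kk_t$, assertion \eqref{eq:LLT} is equivalent to
\[
 \sup_x\E\big[\theta(0)\,|t^{d/2}p_t(0,x)-\bar\theta^{-1}\kk_1(x/\sqrt t)|\big]\to0.
\]
By compactness, it suffices to consider a sequence of times $t\to\infty$ and sites $x=x_t$ with $x/\sqrt t\to z\in\R^d\cup\{\infty\}$. Set $\kk_1(\infty):=0$. In view of Proposition~\ref{P:UI}, we only have to show that
\begin{equation}\label{eq:inprob}
 t^{d/2}p_t(0,x)\to\bar\theta^{-1}\kk_1(z)\qquad\mbox{in probability}.
\end{equation}

\step2 Proof of \eqref{eq:inprob}.

For $\delta>0$ let $V:=B(x,\delta\sqrt t)$. Then
\begin{equation}\label{est:split}
 \Big|t^{d/2}p_t(0,x)-\frac{t^{d/2}\mathbf P_0[X_t\in V]}{\theta(V)}\Big|\leq\frac{|V|}{\theta(V)}\,W,\qquad
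 W:=\frac{t^{d/2}}{|V|}\sum_{y\in V}\theta(y)|p_t(0,y)-p_t(0,x)|.
\end{equation}
By stationarity and the mean ergodic theorem, $\theta(V)/|V|\to\bar\theta$ in probability. Together with \eqref{eq:CLT}, this shows that in probability
\begin{equation}\label{eq:box}
 \frac{t^{d/2}\mathbf P_0[X_t\in V]}{\theta(V)}\to\frac1{\bar\theta(2\delta)^d}\int_{z+[-\delta,\delta]^d}\kk_1(z')\,dz',
\end{equation}
where the right-hand side is $0$ if $z=\infty$. As $\delta\to0$, the right-hand side tends to $\bar\theta^{-1}\kk_1(z)$.

It remains to estimate $W$. Let $D_\Lambda$ be the event that both $p_t(0,0)$ and $p_t(x,x)$ are at most $\Lambda t^{-d/2}$. By \eqref{est:shifted}, stationarity and $\theta(0)>0$, we have $\PP[D_\Lambda]\to1$ as $\Lambda\to\infty$, uniformly in $t$ and $x$. On $D_\Lambda$, the semigroup property gives $p_t(0,x)\leq\Lambda t^{-d/2}$ and
\[
 |p_t(0,y)-p_t(0,x)|\leq\Lambda^{1/2}t^{-d/4}\|p_{t/2}(y,\cdot)-p_{t/2}(x,\cdot)\|_\theta.
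\]
We split the sum in $W$ according to whether $\theta(y)\leq M$ or $\theta(y)>M$. Lemma~\ref{L:grad} and stationarity yield
\[
 \E[W\one_{D_\Lambda}]\leq CM\Lambda^{1/2}\delta+\Lambda\,\E[\theta(0)\one_{\{\theta(0)>M\}}]+\sup_{s>0,\,y\in\Z^d}s^{d/2}\,\E[\theta(0)p_s(0,y)\one_{\{\theta(0)>M\}}].
\]
The last term tends to zero as $M\to\infty$, by Proposition~\ref{P:UI}. We choose first $\Lambda$ large, then $M$ large, and then $\delta$ small. This shows that $W\to0$ in probability as $\delta\to0$, uniformly in $t$. Now \eqref{eq:inprob} follows from \eqref{est:split} and \eqref{eq:box}.

\step3 Proof of \eqref{eq:vanHove}.

Taking $x=0$ in \eqref{eq:LLT}, we obtain
\begin{equation}\label{eq:hlimit}
 \lim_{t\to\infty}t^{d/2}h(t)=\kk_1(0)=\Big(\frac{\bar\theta}{4\pi}\Big)^{d/2}(\det\mathbf a)^{-1/2}.
\end{equation}
By \eqref{def:N} and Karamata's Tauberian theorem, this is equivalent to \eqref{eq:vanHove}.
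\end{proof}

\section{Necessity: Proof of Theorem~\ref{T:iff}}

We fix $\mu_\theta$ and $\mu_\omega$, and write $h_\PP$ to indicate the dependence of $h$ on the law. We first construct stationary environments with a large return probability. Ergodicity is then restored by a category argument.

\begin{lemma}\label{L:bad}
If $\int_0^1(\theta^{**}\sigma^*)^{d/2}\,du=\infty$, then $\sup_{\PP\in\mathcal S}t^{d/2}h_\PP(t)\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:bad}]
Every stationary field $U:\Z^d\to(0,1)$ defines an environment through
\begin{equation}\label{def:Uenv}
 \theta(x):=\theta^*(U(x)),\qquad\omega(x,x+e_i):=1/\sigma^*(U(x)).
\end{equation}
Its law belongs to $\mathcal S$ if $U(0)$ is uniformly distributed.

\step1 The case $d\geq3$.

As in Remark~\ref{rem:cases}, Hardy's inequality shows that $\int_0^1(\theta^*\sigma^*)^{d/2}=\infty$. Let $U$ be constant in space and uniformly distributed. Given $U\equiv u$, the process $X$ is a simple random walk, and
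\[
 t^{d/2}\mathbf P_0[X_t=0]\to\big(\theta^*(u)\sigma^*(u)/4\pi\big)^{d/2}.
\]
Fatou's lemma gives $t^{d/2}h(t)\to\infty$.

\step2 The case $d=2$: a heavy core inside resistive shells.

For $j\geq1$ set
\[
 I_j:=(4^{-j-1},4^{-j}],\quad\theta_j:=\theta^*(4^{-j}),\quad\sigma_j:=\sigma^*(4^{-j}),\quad S_j:=\sigma_1+\dots+\sigma_j.
\]
On $I_j$ we have $\theta^*\geq\theta_j$ and $\sigma^*\geq\sigma_j$. The reverse inequalities hold on $(4^{-j},4^{-j+1}]$, so that
\begin{equation}\label{eq:diverge}
 \infty=\int_0^1\theta^{**}\sigma^*\,du=\int_0^1\theta^*(u)\int_u^1\sigma^*(v)\frac{dv}v\,du\lesssim\sum_{j\geq1}4^{-j}\theta_jS_j.
\end{equation}

Fix $j$ and $t\geq\theta_jS_j$. Let $n=n_j:=\lceil j/2\rceil$, $L:=\lceil(t/(\theta_jS_j))^{1/2}\rceil$ and $V:=B(2^nL)$. To $x\in V$ we assign the level
\[
 \ell(x):=j-2k+2\geq1,\qquad\mbox{where $k\in\{1,\dots,n\}$ is minimal with $x\in B(2^kL)$}.
\]
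Extend $\ell$ periodically by tiling $\Z^2$ with translates of $V$. Draw the $U(x)$ independently and uniformly from $I_{\ell(x)}$, and shift the configuration by an independent, uniformly distributed vector in $V$. We denote the resulting stationary law of $U$ by $\mathbb Q_j$. We claim that the environment \eqref{def:Uenv} satisfies
\begin{equation}\label{est:hj}
 t\,h_{\mathbb Q_j}(t)\gtrsim4^{-n_j}\theta_jS_j.
\end{equation}

To see this, we bound the lowest eigenvalue $\lambda_V$ of $H_V$ before the shift. We use a radial cut-off whose drop across each shell is proportional to the resistance of that shell, as in \cite[Lemma~1]{BS22}. Since $\sigma_i$ is non-decreasing in $i$,
\[
 S:=\sum_{k=1}^n\sigma_{j-2k+2}\geq\tfrac12S_j.
\]
Let $\eta$ be the function of $|x|_\infty$ that equals $1$ on $B(L)$, decreases linearly by $\sigma_{j-2k+2}/S$ between the radii $2^{k-1}L$ and $2^kL$ for $1\leq k\leq n$, and vanishes outside $V$. Bonds inside $B(2^kL)$ have conductance at most $1/\sigma_{j-2k+2}$, and there are $\lesssim4^kL^2$ of them. Hence
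\[
 \cE(\eta)\lesssim\sum_{k=1}^n\frac{\sigma_{j-2k+2}}{S^2}\lesssim\frac1{S_j},\qquad\|\eta\|_\theta^2\geq\theta_jL^2.
\]
It follows that $t\lambda_V\lesssim1$. Now
\[
 \sum_{x\in V}\theta(x)p_t(x,x)\geq\operatorname{tr}e^{-tH_V}\geq e^{-t\lambda_V}\gtrsim1.
\]
Averaging over the shift gives $h_{\mathbb Q_j}(t)\gtrsim|V|^{-1}\gtrsim4^{-n}L^{-2}$, which implies \eqref{est:hj}.

\step3 The case $d=2$: matching the marginals.

Fix $J$ and $t\geq\theta_JS_J$, and consider the measure
\[
 \mathbb Q:=\e\sum_{j=1}^J4^{n_j-j}\,\mathbb Q_j.
\]
Under $\mathbb Q_j$, the origin has level $j-2k+2$ with probability $\lesssim4^{k-n_j}$. The $\mathbb Q$-measure of $\{U(0)\in I_i\}$ is therefore bounded by a constant times
\[
 \e\sum_{k\geq1}4^{k-(i+2k-2)}\lesssim\e\,4^{-i}.
\]
On this event $U(0)$ is uniformly distributed in $I_i$. For a small absolute constant $\e>0$, the distribution of $U(0)$ under $\mathbb Q$ is thus dominated by Lebesgue measure on $(0,1)$. We add to $\mathbb Q$ the spatially constant fields $U\equiv u$, with $u$ distributed according to the difference of these two measures. The result is a stationary probability measure with uniform marginal. It defines some $\PP\in\mathcal S$, and by \eqref{est:hj}
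\[
 t\,h_\PP(t)\gtrsim\sum_{j=1}^J4^{-j}\theta_jS_j.
\]
Since $J$ is arbitrary, \eqref{eq:diverge} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
\step1 Condition (a) implies (b) and (c).

For $\PP\in\mathcal S$, a union bound gives $\rho^*(u)\leq\sigma^*(\frac u{2d})$. Since also $\theta^{**}(u)\leq\theta^{**}(\frac u{2d})$, condition (a) implies Assumption~\ref{ass:I}. So Theorem~\ref{T:main} applies.

Conversely, each of (b) and (c) implies that $t^{d/2}h_\PP(t)$ has a limit in $(0,\infty)$ for every ergodic $\PP\in\mathcal S$. In Steps~2 and 3 we show that this fails if (a) does.

\step2 Suppose that $\int_0^1(\theta^{**}\sigma^*)^{d/2}=\infty$. We claim that $\limsup_{t\to\infty}t^{d/2}h_\PP(t)=\infty$ for some ergodic $\PP\in\mathcal S$.

Because the marginals are fixed, the convex set $\mathcal S$ is compact and metrizable in the weak topology. Its ergodic elements form a dense $G_\delta$ set. This is a classical argument, cf.\ \cite{Par61}, which we recall to check that it respects the marginals.

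Choose a countable family of bounded continuous functions that is dense in $L^2(\PP)$ for every $\PP$. Then $\PP\in\mathcal S$ is ergodic if and only if, for each $\phi$ in this family,
\[
 \inf_n\operatorname{Var}_\PP\Big(|B(n)|^{-1}\sum_{x\in B(n)}\phi\circ\tau_x\Big)=0.
\]
Each variance is continuous in $\PP$, so this is a $G_\delta$ condition. For density, let $\PP\in\mathcal S$ and tile $\Z^d$ with translates of $B(n)$. Fill the tiles with independent copies of the variables attached to $B(n)$ under $\PP$, and shift by a uniform vector in $B(n)$. The resulting law is ergodic, lies in $\mathcal S$, and tends to $\PP$ as $n\to\infty$.

The map $\PP\mapsto h_\PP(t)$ is affine and non-negative. It is lower semicontinuous, being the supremum over finite $B$ of the expectations of the bounded continuous functions $\theta(0)p_t^B(0,0)$. Hence the sets
\[
 O_k:=\{\PP\in\mathcal S\,|\,t^{d/2}h_\PP(t)>k\mbox{ for some }t>k\},\qquad k\in\mathbb N,
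\]
are open. They are also dense. Indeed, given $\PP\in\mathcal S$ and $\e\in(0,1)$, Lemma~\ref{L:bad} provides $t>k$ and $\PP'\in\mathcal S$ with $t^{d/2}h_{\PP'}(t)>k/\e$. Then $(1-\e)\PP+\e\PP'\in O_k$. By Baire's theorem, $\bigcap_kO_k$ contains an ergodic law.

\step3 Suppose that $\int_0^1(\theta^{**}\sigma^*)^{d/2}<\infty$ but $\int s\,\mu_\omega(ds)=\infty$. We claim that $t^{d/2}h_\PP(t)\to0$ for some ergodic $\PP\in\mathcal S$.

Let $(\vartheta_l,w_l)_{l\in\Z}$ be independent with law $\mu_\theta\otimes\mu_\omega$. Set $\theta(x):=\vartheta_{x_d}$ and $\omega(x,x+e_i):=w_{x_d}$ for all $i$. This defines an ergodic $\PP\in\mathcal S$.

For $M\geq1$, the environment $(\theta,\omega\wedge M)$ satisfies Assumption~\ref{ass:erg}. It also satisfies Assumption~\ref{ass:I}. Indeed, the truncation increases $\sigma^*$ by at most $1$, and $\theta^{**}\in L^{d/2}(0,1)$ because $\sigma^*$ is bounded below on $(0,\frac12)$. Let $h_M$ and $\mathbf a_M$ be the return probability and the homogenized matrix of this environment.

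For $i<d$ the conductances are invariant under $\tau_{e_i}$, so the $i$-th term in \eqref{def:a} is at least $\xi_i^2\,\E[w_0\wedge M]$. By the Cauchy--Schwarz inequality, the last term is at least $\xi_d^2/\E[(w_0\wedge M)^{-1}]$. Consequently
\[
 \det\mathbf a_M\geq\frac{\E[w_0\wedge M]^{d-1}}{1+\E[w_0^{-1}]}\to\infty\qquad\mbox{as $M\to\infty$}.
\]
Lowering the conductances lowers all Dirichlet eigenvalues, so $h_\PP\leq h_M$ by \eqref{eq:trace}. We apply \eqref{eq:hlimit} to $h_M$ and let $M\to\infty$. This proves the claim.
\end{proof}

\end{document}
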